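\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Dispersion on conic surfaces of revolution]
{A short proof of the dispersive estimate on asymptotically conic
surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\noindent In the Euclidean plane, the explicit formula for the
Schr\"odinger kernel gives
\begin{equation}\label{eq:free}
\|e^{it\Delta}f\|_\infty\les |t|^{-1}\|f\|_1 .
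\end{equation}
Schlag, Soffer and Staubach~\cite{SSS0} showed that, for radial data,
this bound persists on surfaces of revolution with two conic ends,
even though such surfaces carry closed geodesics. We give a short
proof of their theorem, based on scaling, a maximum principle and
Gronwall's inequality.

Analogues of~\eqref{eq:free} for $-\Delta+V$ go back to
Journ\'e--Soffer--Sogge~\cite{JSS}. For the line, see
Weder~\cite{W} and Goldberg--Schlag~\cite{GS}, and for a survey
see~\cite{Sch}. The one-dimensional results require at least
$\la x\ra V\in L^1$, where $\la x\ra=\sqrt{1+x^2}$, and a conic end
produces an inverse square potential which just fails this condition.
The analysis of~\cite{SSS0} was extended by its authors
in~\cite{SSS1,SSS2} to nonsymmetric surfaces, to all angular momenta,
to higher dimensions and to the wave equation. Related estimates for
perturbed Bessel operators are due to
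Kostenko--Teschl--Toloza~\cite{KTT} and
Holzleitner--Kostenko--Teschl~\cite{HKT}. The results of
Hassell--Zhang~\cite{HZ} and Jia--Zhang~\cite{JZ} need no rotational
symmetry, but concern nontrapping manifolds of dimension at least
three.

\medskip

Given a smooth positive function $r$ on $\R$, let
\[
\calS=\{(x,r(x)\cos\theta,r(x)\sin\theta): x\in\R,\ \theta\in\R/2\pi\Z\}
\]
carry the metric induced from $\R^3$, and let $\Delta_\calS$ be its
Laplace--Beltrami operator.

\begin{defn}\label{def:conic}
The surface $\calS$ is \emph{asymptotically conic} if $\inf r>0$ and
\[
\frac{d^k}{dx^k}\Big(\frac{r(x)}{|x|}-1\Big)=O(|x|^{-2-k})
\qquad\text{for }|x|\ge1\text{ and each }k\ge0 .
\]
\end{defn}

The following is the main theorem of~\cite{SSS0}. There $r$ is also
assumed to be even, which we shall not need.

\begin{thm}\label{thm1}
If $\calS$ is asymptotically conic and $f\in L^1(\calS)$ is
independent of~$\theta$, then
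\[
\|e^{it\Delta_\calS}f\|_{L^\infty(\calS)}
\le C(\calS)\,|t|^{-1}\|f\|_{L^1(\calS)}\qquad\text{for all }t\ne0 .
\]
\end{thm}

In terms of the arclength $\xi$ along a meridian, the metric is
$d\xi^2+\rho(\xi)^2d\theta^2$. All that we use about $\rho$ is that,
for some $M\ge1$,
\begin{equation}\label{eq:hyp}
|\xi|\le M\rho(\xi),\qquad
\max_{|\eta|\le|\xi|}\rho(\eta)\le M\rho(\xi),\qquad
|\xi^k\rho^{(k)}(\xi)|\le M\rho(\xi)
\end{equation}
for all $\xi\in\R$ and $1\le k\le4$. Nonzero angular momenta cause no
extra work, so we prove Theorem~\ref{thm1} in the following form.

\begin{thm}\label{thm2}
Let $\rho$ be smooth and positive and satisfy~\eqref{eq:hyp}, and let
$\Delta$ be the Laplacian of $d\xi^2+\rho(\xi)^2d\theta^2$ on
$\R\times S^1$. Then for all $n\in\Z$, all $t\neq0$ and all integrable
$f=f(\xi)$,
\[
\|e^{it\Delta}(e^{in\theta}f)\|_{\infty}\le C(M,n)\,|t|^{-1}\|f\|_1 .
\]
\end{thm}

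For asymptotically conic surfaces, the case $n\ne0$ was announced
in~\cite{SSS0} and proved in~\cite{SSS2}. Condition~\eqref{eq:hyp}
does not require a limiting cone: it allows
$\rho(\xi)=\la\xi\ra(2+\sin\log\la\xi\ra)$, for example. We do not
study the growth of $C(M,n)$ in $n$, nor the faster local decay found
in~\cite{SSS2}.

Let us compare the two arguments. In~\cite{SSS0,SSS1} the Jost
solutions and their Wronskian are expanded as the frequency $\lambda$
tends to zero, by matching a perturbation of the zero energy solutions
with a perturbation of Hankel functions. Cancellations between
logarithms have to be tracked, and the oscillatory integrals are then
estimated in five separate regimes. Such precision is needed when the
spectral density is differentiated only once in~$\lambda$, because
scale invariant bounds then give $O(t^{-1})$ for each dyadic block of
frequencies, which cannot be summed. With two derivatives, scale
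invariant bounds do sum. Since dilating the surface
preserves~\eqref{eq:hyp}, it is then enough to work at
$\lambda\sim1$, with constants depending only on $M$ and~$n$. There a
maximum principle controls the eigenfunctions on a fixed interval
$|\xi|\le c$, however thin the neck is, and Gronwall's inequality
controls them outside it. No expansion at zero energy and no special
functions are needed, and low and high energies are treated alike.

Several of the ingredients are borrowed. The reduction to an operator
on the line is that of~\cite{SSS0}. Lemma~\ref{lem:spec} is a
whole-line form of the classical formula for the spectral density in
terms of the amplitude at infinity, see Titchmarsh~\cite[Ch.~V]{Ti}.
The variable $\lambda\xi$ is used on the ends in~\cite{SSS2}, where
the maximum principle also appears, as a means of excluding a zero
energy resonance when $n\neq0$. The passage from symbol bounds on the
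spectral measure to a dispersive estimate by dyadic stationary phase
is standard, see for instance~\cite{HZ}. For the rescaling of low
frequencies on conic ends, see Bouclet--Mizutani~\cite{BM}.

\section{The proof of Theorems~\ref{thm1} and~\ref{thm2}}

\noindent We first check that Theorem~\ref{thm2} contains
Theorem~\ref{thm1}. For $r$ as in Definition~\ref{def:conic}, put
\[
\xi=\int_0^x\sqrt{1+r'(y)^2}\,dy,\qquad \rho(\xi)=r(x).
\]
Then $r(x)\sim\la x\ra\sim\la\xi\ra$ and
$r^{(k)}(x)=O(\la x\ra^{1-k})$. Moreover,
$\partial_\xi=(1+r'^2)^{-1/2}\partial_x$, and the $k$th derivative of
this coefficient is $O(\la x\ra^{-k})$. Hence $\rho(\xi)\sim\la\xi\ra$
and $\rho^{(k)}(\xi)=O(\la\xi\ra^{1-k})$, which gives~\eqref{eq:hyp}.

From now on $\rho$ is as in Theorem~\ref{thm2}, and \emph{all implicit
constants depend only on $M$ and $n$}. We have
$\Delta(e^{in\theta}u)=-e^{in\theta}Lu$, where
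\[
Lu=-\rho^{-1}(\rho u')'+n^2\rho^{-2}u\qquad\text{in }L^2(\R,\rho\,d\xi).
\]
The quadratic form of $L$ is
$\int(|u'|^2+n^2\rho^{-2}|u|^2)\rho\,d\xi$, and
$\int\rho\,d\xi=\infty$. Thus $L\ge0$ and $\ker L=\{0\}$. The map
$u\mapsto\psi=\rho^{1/2}u$ carries $L$ to the operator
\[
H=-\partial_\xi^2+V,\qquad
V=\frac{\rho''}{2\rho}-\frac{\rho'^2}{4\rho^2}+\frac{n^2}{\rho^2},
\]
in $L^2(\R)$. The potential is smooth, and by~\eqref{eq:hyp}
\begin{equation}\label{eq:V}
|V^{(k)}(\xi)|\les|\xi|^{-2-k},\qquad k=0,1,2 .
\end{equation}
In particular $V$ is bounded and integrable, although we have no
uniform bound on it near $\xi=0$.

By a \emph{solution} we mean a solution on $\R$ of the differential
equation $-\psi''+V\psi=\lambda^2\psi$. For $\lambda>0$, define the
\emph{amplitude} of a real solution $\psi$ to be
$z=e^{-i\lambda\xi}(\psi-i\psi'/\lambda)$. Then
\begin{equation}\label{eq:z}
\psi=\re(e^{i\lambda\xi}z),\qquad
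z'=\frac{V}{2i\lambda}\big(z+e^{-2i\lambda\xi}\,\bar z\big).
\end{equation}
Gronwall's inequality, applied in either direction, gives
\begin{equation}\label{eq:gron}
|z(\xi)|\le|z(\eta)|\exp\Big|\frac1\lambda\int_\xi^\eta|V|\,\Big|
\qquad\text{for all }\xi,\eta\in\R .
\end{equation}
So $z$ is bounded and $z'$ is integrable. The limits $z(\pm\infty)$
therefore exist, and they are nonzero unless $\psi=0$. Consequently
\[
B(\psi,\tilde\psi)
=\sum_\pm\re\big(z(\pm\infty)\overline{\tilde z(\pm\infty)}\big)
=\sum_\pm\lim_{\xi\to\pm\infty}
\big(\psi\tilde\psi+\lambda^{-2}\psi'\tilde\psi'\big)
\]
is an inner product on the two-dimensional space of real solutions.
Up to a constant, the spectral density of $H$ is its reproducing
kernel.

\begin{lem}\label{lem:spec}
For each $\lambda>0$ let $\psi_1,\psi_2$ be any basis of real
solutions, and let $(B^{jk})$ be the inverse of the matrix
$B_{jk}=B(\psi_j,\psi_k)$. If $F\in C_c(0,\infty)$, then $F(\sqrt H)$
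has the kernel
$\frac2\pi\int_0^\infty F(\lambda)E(\xi,\eta,\lambda)\,d\lambda$, where
\[
E(\xi,\eta,\lambda)
=\sum_{j,k=1}^2B^{jk}(\lambda)\,\psi_j(\xi,\lambda)\,\psi_k(\eta,\lambda).
\]
\end{lem}

\begin{proof}
We use the following textbook fact about real potentials
$V\in L^1(\R)$, see~\cite[Ch.~5]{Y}. The kernel of $(H-\zeta)^{-1}$
extends continuously from $\im\zeta>0$ to $\zeta=\lambda^2>0$, locally
uniformly in $\xi$ and $\eta$, and its boundary value $G$ is outgoing:
$\partial_\xi G\mp i\lambda G\to0$ as $\xi\to\pm\infty$. By Stone's
formula, it remains to show that $\lambda\im G=E$.

Fix $\eta$ and $\lambda$, and write $G=p+iq$ with $p,q$ real. Then $q$
is a real solution and $(H-\lambda^2)p=\delta_\eta$. The outgoing
condition says that $p=\pm q'/\lambda+o(1)$ and $p'=\mp\lambda q+o(1)$
as $\xi\to\pm\infty$. Hence Green's formula gives
\[
\psi_k(\eta)=\big[p\,\psi_k'-p'\psi_k\big]_{-\infty}^{\infty}
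=B(\lambda q,\psi_k),\qquad k=1,2 .
\]
Expanding $\lambda q$ in the basis $\psi_1,\psi_2$ yields
$\lambda q=E$.
\end{proof}

We shall estimate $E$ only for $\lambda\in I=[\frac12,2]$. Let
$\|\cdot\|$ denote the norm of $C^2(I)$ in the variable $\lambda$, so
that $\|ab\|\les\|a\|\,\|b\|$, and set
\[
c=(36M)^{-1/2}.
\]
The region $|\xi|\le c$ is handled by a maximum principle.

\begin{lem}\label{lem:max}
If $\lambda\in\C$, $|\lambda|\le3$ and $Lu=\lambda^2u$ on $[-c,c]$, then
\[
\max_{[-c,c]}|u|^2\le2\max_\pm|u(\pm c)|^2 .
\]
\end{lem}

\begin{proof}
Let $w=|u|^2$ attain its maximum $m$ at $\xi_0$. We may assume that
$\xi_0$ is an interior point, so that $w'(\xi_0)=0$, and, after a
reflection, that $\xi_0\ge0$. We have
\[
(\rho w')'=2\rho\,\big(|u'|^2+(n^2\rho^{-2}-\re\lambda^2)\,w\big)\ge-18m\rho .
\]
Integrating from $\xi_0$ and using the second condition
in~\eqref{eq:hyp}, we get $w'\ge-18Mcm$ on $[\xi_0,c]$. Thus
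$w(c)\ge m-18Mc^2m=m/2$.
\end{proof}

This suggests choosing the basis by its values at $\pm c$.

\begin{cor}\label{cor:basis}
For $\lambda\in I$ there are unique solutions $\psi_1,\psi_2$ with
\[
\psi_1(c)=\psi_2(-c)=1,\qquad \psi_1(-c)=\psi_2(c)=0 .
\]
They are real and smooth in $(\xi,\lambda)$, and
\[
\sup_{|\xi|\le c}\rho(\xi)^{-1/2}\|\psi_j(\xi,\cdot)\|\les1,
\qquad \|\psi_j'(\pm c,\cdot)\|\les1 .
\]
\end{cor}

\begin{proof}
Let $\lambda\in\C$ and $|\lambda|<3$. By Lemma~\ref{lem:max}, the map
$\psi\mapsto(\psi(c),\psi(-c))$ from solutions to $\C^2$ is injective,
hence bijective. So the $\psi_j$ exist and are unique, and they are
real for real $\lambda$. Solutions with fixed Cauchy data are smooth
in $(\xi,\lambda)$ and holomorphic in $\lambda$, and by Cramer's rule
so are the $\psi_j$. For $|\xi|\le c$, Lemma~\ref{lem:max}
and~\eqref{eq:hyp} give
\[
|\psi_j(\xi,\lambda)|^2\le\frac{2\rho(\xi)}{\min_\pm\rho(\pm c)}
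\les\min(\rho(\xi),1).
\]
On $c/2\le|\xi|\le c$, both $\psi_j$ and
$\psi_j''=(V-\lambda^2)\psi_j$ are therefore $O(1)$, and hence so is
$\psi_j'$. Cauchy's estimates turn these bounds on the disc
$|\lambda|<3$ into bounds in $C^2(I)$.
\end{proof}

Next we follow the amplitudes $z_j$ of the $\psi_j$ along the ends.

\begin{lem}\label{lem:ends}
We have $\|z_j(\xi,\cdot)\|\les1$ for $|\xi|\ge c$, including
$\xi=\pm\infty$.
\end{lem}

\begin{proof}
By reflection it suffices to consider $\xi\ge c$. Put
$Z(s,\lambda)=z_j(c+s/\lambda,\lambda)$ for $s\ge0$.
Then~\eqref{eq:z} becomes
\begin{equation}\label{eq:Z}
Z_s=A\,\big(Z+e^{-2i(s+c\lambda)}\,\overline Z\big),\qquad
A(s,\lambda)=\frac{V(c+s/\lambda)}{2i\lambda^2}.
\end{equation}
The exponential is now bounded in $C^2(I)$ uniformly in $s$,
and~\eqref{eq:V} gives $\|A(s,\cdot)\|+|A_s|\les(1+s)^{-2}$. Hence
$\|Z_s(s,\cdot)\|\les(1+s)^{-2}\|Z(s,\cdot)\|$. Since
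$\|Z(0,\cdot)\|\les1$ by Corollary~\ref{cor:basis}, Gronwall's
inequality in $C^2(I)$ yields
\[
\|Z(s,\cdot)\|\les1,\qquad \|Z_s(s,\cdot)\|\les(1+s)^{-2}.
\]
In particular, $Z(s,\cdot)$ converges in $C^2(I)$ as $s\to\infty$,
which settles the case $\xi=\infty$. Differentiating~\eqref{eq:Z} in
$s$ also gives $|Z_{ss}|\les(1+s)^{-2}$. For finite $\xi=c+y$ we have
\[
z_j=Z,\qquad
\partial_\lambda z_j=Z_\lambda+yZ_s,\qquad
\partial_\lambda^2z_j=Z_{\lambda\lambda}+2yZ_{s\lambda}+y^2Z_{ss},
\]
with the right-hand sides evaluated at $s=\lambda y$. All of these
terms are $O(1)$, because $0\le y\le2s$.
\end{proof}

In what follows, $\sum_\sigma$ denotes a sum over the four choices of
signs in $\sigma=\pm\xi\pm\eta$.

\begin{cor}\label{cor:E}
For all $\xi,\eta\in\R$ there are functions $b_\sigma\in C^2(I)$ such
that
\[
\frac{E(\xi,\eta,\lambda)}{\sqrt{\rho(\xi)\rho(\eta)}}
=\sum_\sigma e^{i\lambda\sigma}b_\sigma(\lambda)\quad\text{on }I,
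\qquad \|b_\sigma\|\les(1+|\sigma|)^{-1/2}.
\]
\end{cor}

\begin{proof}
Lemma~\ref{lem:ends} gives $\|B_{jk}\|\les1$. If
$\psi=\alpha_1\psi_1+\alpha_2\psi_2$ with $\alpha_j\in\R$, then
by~\eqref{eq:gron} and~\eqref{eq:V},
\[
\alpha_1^2+\alpha_2^2=\sum_\pm\psi(\pm c)^2\le\sum_\pm|z(\pm c)|^2
\les\sum_\pm|z(\pm\infty)|^2=B(\psi,\psi).
\]
Thus $\det(B_{jk})\gtrsim1$ on $I$, and so $\|B^{jk}\|\les1$. Now write
$\rho^{-1/2}\psi_j=\re(e^{i\lambda\xi}a_j)$, where
\[
a_j=\rho^{-1/2}e^{-i\lambda\xi}\psi_j\ \text{ if }|\xi|<c,\qquad
a_j=\rho^{-1/2}z_j\ \text{ if }|\xi|\ge c .
\]
Corollary~\ref{cor:basis}, Lemma~\ref{lem:ends} and the bound
$|\xi|\le M\rho(\xi)$ show that
$\|a_j(\xi,\cdot)\|\les(1+|\xi|)^{-1/2}$. Insert this into the
definition of $E$, and use $1+|\sigma|\le(1+|\xi|)(1+|\eta|)$.
\end{proof}

Only one oscillatory integral has to be estimated. Fix a nonnegative
$\chi\in C_c^\infty(\frac12,2)$ such that
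$\sum_{\mu\in2^\Z}\chi(\lambda/\mu)=1$ for $\lambda>0$.

\begin{lem}\label{lem:unit}
Let $K(t,\xi,\eta)$ be the kernel of $e^{-itL}\chi(\sqrt L)$ with
respect to $\rho(\eta)\,d\eta$. Then for $t>0$,
\[
|K(t,\xi,\eta)|\les\min(1,t^{-2})
+t^{-1}\sum_\sigma\mathbf 1_{[t/2\le\sigma\le8t]} .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:spec} and Corollary~\ref{cor:E},
$K=\frac2\pi\sum_\sigma J_\sigma$, where
\[
J_\sigma=\int_Ie^{it\Phi(\lambda)}\chi(\lambda)b_\sigma(\lambda)\,d\lambda,
\qquad \Phi(\lambda)=\frac\sigma t\,\lambda-\lambda^2 .
\]
Clearly $|J_\sigma|\les1$. If $\sigma/t\notin[\frac12,8]$, then
$|\Phi'|\ge\frac12$ on $I$. Since $\Phi''=-2$, we have
$\|1/\Phi'\|\les1$, and two integrations by parts give
$|J_\sigma|\les t^{-2}$. If $\sigma/t\in[\frac12,8]$, we use van der
Corput's lemma~\cite[Ch.~VIII, \S1.2]{St}: when $|\Phi''|\ge1$ and
$g\in C^1_c$, one has $|\int e^{it\Phi}g|\le Ct^{-1/2}\int|g'|$. It
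gives $|J_\sigma|\les t^{-1/2}\sigma^{-1/2}\les t^{-1}$.
\end{proof}

All other frequencies are reached by dilating the surface.

\begin{proof}[Proof of Theorem~\ref{thm2}]
By complex conjugation we may assume that $t>0$. For $\mu>0$, the
function $\rho_\mu(\xi)=\mu\rho(\xi/\mu)$ satisfies~\eqref{eq:hyp}
\emph{with the same constant $M$}. Let $L_\mu$ and $K_\mu$ be the
corresponding operator and kernel. Since
$L[u(\mu\,\cdot)]=\mu^2(L_\mu u)(\mu\,\cdot)$ and
$\rho_\mu(\mu\eta)\,d(\mu\eta)=\mu^2\rho(\eta)\,d\eta$, the kernel of
$e^{-itL}\chi(\sqrt L/\mu)$ with respect to $\rho(\eta)\,d\eta$ is
$\mu^2K_\mu(\mu^2t,\mu\xi,\mu\eta)$. By Lemma~\ref{lem:unit}, applied
to $\rho_\mu$,
\[
\sum_{\mu\in2^\Z}\mu^2|K_\mu(\mu^2t,\mu\xi,\mu\eta)|
\les\frac1t\sum_{\mu\in2^\Z}\Big(\min\Big(\mu^2t,\frac1{\mu^2t}\Big)
+\sum_\sigma\mathbf 1_{[\mu t/2\le\sigma\le8\mu t]}\Big)\les\frac1t .
\]
Indeed, the minima form two geometric series, and each $\sigma$
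contributes for at most five values of $\mu$.

Let $f\in L^1\cap L^2(\rho\,d\xi)$. Because $L\ge0$ and
$\ker L=\{0\}$, the series $\sum_\mu e^{-itL}\chi(\sqrt L/\mu)f$
converges to $e^{-itL}f$ in $L^2(\rho\,d\xi)$. Therefore
\[
\|e^{-itL}f\|_\infty\les t^{-1}\int|f|\,\rho\,d\xi .
\]
By density, $e^{-itL}$ extends to $L^1(\rho\,d\xi)$ with the same
bound. As $e^{it\Delta}(e^{in\theta}f)=e^{in\theta}e^{-itL}f$, this
proves Theorem~\ref{thm2}, and the case $n=0$ gives
Theorem~\ref{thm1}.
\end{proof}

\end{document}
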